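# Second-order risk concentration from a sandwich and a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the main theorem of Das and Kratz on the convergence rate of the value-at-risk diversification index. The proof consists of one monotonicity argument and one geometric series. It uses no result from the theory of second-order regular variation, and it does not use Vervaat's lemma.

The theorem is false as printed: its factor $x^{-\rho/\alpha}-1$ must be $x^{-\rho/\alpha}$. We prove the corrected theorem in every case under the original hypotheses, and we show that the printed expressions are the limits of the *increments* of the index. The same two lemmas prove the companion aggregation theorem in its density case. Its asymptotically independent case is false, and we give a counterexample.

## 1. The theorem and its background

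### 1.1 Setting

Fix $\alpha>0$. For a random variable $Y\ge0$ write
$$\bar F_Y(s)=P(Y>s),\qquad U_Y(t)=\mathrm{VaR}_{1-1/t}(Y)=\inf\{s:\bar F_Y(s)\le 1/t\}.$$
Put $h_\rho(x)=(x^\rho-1)/\rho$ and $h_0(x)=\log x$. An *auxiliary function of index* $\rho\le0$ is a function $A\to0$, eventually of constant sign, such that $|A|$ is regularly varying with index $\rho$.

Following [DK, Definition 2.2], we write $Y\in 2RV(\rho,b,A,c)$ if $b(t)\uparrow\infty$, $A$ is auxiliary of index $\rho$, $c\ne0$, and for each $x>0$
$$t\bar F_Y(xb(t))=x^{-\alpha}\big[1+(c\,h_\rho(x)+o(1))\,a(t)\big],\qquad a=A\circ b. \tag{1}$$

Let $X=(X_1,\dots,X_d)$ have nonnegative, identically distributed components. Assume that it is multivariate regularly varying. That is, $tP(X/b(t)\in\cdot)\to\nu$ vaguely on $[0,\infty]^d\setminus\{0\}$, where $\nu\neq0$ is a Radon measure with $\nu(kB)=k^{-\alpha}\nu(B)$. Set
$$S=X_1+\dots+X_d,\qquad \Gamma=\{y:y_1+\dots+y_d>1\},\qquad L=\{y:y_1>1\},$$
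$$D_\beta=\frac{\mathrm{VaR}_\beta(S)}{d\,\mathrm{VaR}_\beta(X_1)},\qquad K=\frac1d\Big(\frac{\nu(\Gamma)}{\nu(L)}\Big)^{1/\alpha}.$$
The distributions may have atoms.

### 1.2 Statement

**Theorem 1** ([DK, Theorem 3.4], corrected).

**(1)** $D_\beta\to K$ as $\beta\uparrow1$.

**(2)** Suppose $S\in2RV(\rho,b_d,A_d,c_d)$ with $\rho<0$, and put $a_d=A_d\circ b_d$.

**(a)** If $X_1\in2RV(\rho_1,b_1,A_1,c_1)$ with $\rho_1<0$, and $a_1=A_1\circ b_1$, then
$$D_{1-1/t}-K=\frac K\alpha\Big(\frac{c_d}{\rho}a_d(t)-\frac{c_1}{\rho_1}a_1(t)\Big)+o\big(|a_d(t)|+|a_1(t)|\big). \tag{2}$$
In particular, for every $x>0$,
$$\frac{D_{1-x/t}-K}{a_d(t)}\to\frac{(c_d-\kappa c_1)K}{\alpha\rho}\,x^{-\rho/\alpha}\qquad\text{if }a_1/a_d\to\kappa\in\mathbb R, \tag{3}$$
$$\frac{D_{1-x/t}-K}{a_1(t)}\to-\frac{c_1K}{\alpha\rho_1}\,x^{-\rho_1/\alpha}\qquad\text{if }a_d/a_1\to0. \tag{4}$$

**(b)** If instead $U_{X_1}(t/x)/b(t)-x^{-1/\alpha}\nu(L)^{1/\alpha}=o(a_d(t))$ for each $x>0$, then for every $x>0$,
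$$\frac{D_{1-x/t}-K}{a_d(t)}\to\frac{c_dK}{\alpha\rho}\,x^{-\rho/\alpha}. \tag{5}$$

**(3)** If $K$ is replaced by $D_{1-1/t}$ on the left of (3)–(5), the limits hold with $x^{-\rho/\alpha}-1$ and $x^{-\rho_1/\alpha}-1$ in place of $x^{-\rho/\alpha}$ and $x^{-\rho_1/\alpha}$.

### 1.3 Why the correction is necessary

In [DK] the limits of part (3) are asserted with centring at $K$. Taking $x=1$ there gives $D_{1-1/t}-K=o(a(t))$, where $a$ is the relevant rate. Replacing $t$ by $t/x$ then makes the limit zero for every $x$. So each printed formula fails whenever its coefficient is nonzero.

For an explicit example, let $(X_1,X_2)$ have density $2(1+y_1+y_2)^{-3}$ on the positive quadrant. Then $\alpha=1$ and
$$P(X_1\le s)=\frac s{1+s},\qquad P(S\le s)=\Big(\frac s{1+s}\Big)^2,\qquad D_\beta=\frac{1+\beta^{-1/2}}2 .$$
The hypotheses of (3) hold with $\rho=\rho_1=-1$, $a_1=a_d=1/t$, and
$$b_1=t-1,\quad c_1=1,\qquad b_d=2t-\tfrac32,\quad c_d=\tfrac34 .$$
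The formula for $D_\beta$ gives $t(D_{1-x/t}-1)\to x/4$, in agreement with (3). The printed limit is $(x-1)/4$.

The error in [DK] is the assumption, made "without loss of generality", that both $b_d=\nu(\Gamma)^{1/\alpha}b$ and $b_1=\nu(L)^{1/\alpha}b$. These relations hold only to first order. In the example $b_d/(2b_1)=1+1/(4t)+o(1/t)$, and $1/(4t)$ is exactly the lost term.

### 1.4 Earlier results and what is new

Part (1) is known from Barbe, Fougères and Genest [BFG] and from Embrechts, Lambrigger and Wüthrich [ELW]. For independent risks, Degen, Lambrigger and Segers [DLS] obtained second-order expansions of $D_\beta$.

The argument in [DK] first applies the uniform convergence theorem for second-order regular variation. It then inverts (1) with Vervaat's lemma [HF, Lemma A.0.2]. This yields only increments, and a further argument is needed to centre at $K$.

The shortest correct route that I know in the literature goes through the quantile expansion (11) below, which is not new. That route combines two second-order results:

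- the representation of second-order regularly varying functions with $\rho<0$, given by Hua and Joe [HJ, Lemma 3];
- an inversion theorem for such functions, as in [HF, Theorem 2.3.9] or [MH, Proposition 2.5].

The two expansions are collected in [MSY, Lemma 2.1]. To apply them here, one must also convert (1) to the ratio form (10).

**The new proof.** A single sandwich (Lemma 2) gives the ratio form and shows that atoms are negligible. A geometric series (Lemma 3) then expands the tail, and we evaluate that expansion at the quantile. There is no separate inversion theorem and no need for uniformity in $x$. In fact the second-order part of (1) is needed only at $x=1$ and $x=2$.

The dyadic summation in Lemma 3 is a classical device, familiar from extended regular variation [HF, Theorem B.2.2]. We prove it in full. The only cited input is the standard first-order fact (R) below.

**The new statements.** I know of no earlier record of the correction above. Section 3 also corrects the aggregation theorem [DK, Theorem 4.2] in its density case, including $\rho=0$, and refutes its other case.

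## 2. Proof of Theorem 1

We use Karamata's uniform convergence theorem [BGT, Theorem 1.5.2] in this form:

**(R)** If $g$ is regularly varying with index $\gamma$, then $g(u)/g(v)\to k^\gamma$ whenever $v\to\infty$ and $u/v\to k\in(0,\infty)$.

### 2.1 First order

Suppose $t\bar F_Y(xb(t))\to nx^{-\alpha}$ for all $x>0$, where $0<n<\infty$. The inequality $U_Y(kt)\le xb(t)$ is equivalent to $kt\bar F_Y(xb(t))\le1$. Hence
$$U_Y(kt)\sim(nk)^{1/\alpha}b(t)\qquad(k>0). \tag{6}$$
In particular $b$ is regularly varying with index $1/\alpha$. So $a=A\circ b$ in (1) satisfies (R) with index $\rho/\alpha$.

By homogeneity, $\Gamma$ and $L$ have $\nu$-null boundaries. Since $\nu\ne0$ and the marginals are identical, $0<\nu(L)\le\nu(\Gamma)<\infty$. Applying (6) to $S$ with $n=\nu(\Gamma)$, and to $X_1$ with $n=\nu(L)$, proves part (1).

### 2.2 Two lemmas

The first lemma says that $b(t)$ may be replaced by any quantile at level $1-1/t$. Theorem 1 needs only the case $h(1)=0$.

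**Lemma 2 (sandwich).** Let $b\uparrow\infty$, let $A$ be auxiliary, and put $a=A\circ b$. Suppose that for each $x>0$
$$t\bar F_Y(xb(t))=x^{-\alpha}\big[1+(h(x)+o(1))a(t)\big].$$
Then, as $t\to\infty$, uniformly over all $s$ satisfying
$$P(Y>s)\le 1/t\le P(Y\ge s), \tag{7}$$
we have $s\sim b(t)$ and, for each $x>0$,
$$t\bar F_Y(xs)=x^{-\alpha}\big[1+(h(x)-h(1)+o(1))a(t)\big]. \tag{8}$$

*Proof.* Fix $\varepsilon>0$ and put $t_\pm=t\,(1+h(1)a(t)\pm\varepsilon|a(t)|)$. By (R), $a(t_\pm)\sim a(t)$ and $b(t_\pm)\sim b(t)$. The hypothesis at $t_\pm$ therefore gives
$$t\bar F_Y(xb(t_\pm))=x^{-\alpha}\big[1+(h(x)-h(1))a(t)\mp\varepsilon|a(t)|+o(a(t))\big]. \tag{9}$$
At $x=1$ this shows that $\bar F_Y(b(t_+))<1/t<\bar F_Y(b(t_-))$ for large $t$. By (7), $b(t_-)\le s\le b(t_+)$. Thus $s\sim b(t)$, and $t\bar F_Y(xs)$ lies between the two quantities in (9). Let $\varepsilon\downarrow0$. ∎

**Lemma 3 (geometric series).** Let $w$ be eventually nonzero, with $w(2s)/w(s)\to q\in(0,1)$. Suppose that $f(xs)-f(s)\to0$ for each $x>0$, and that
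$$f(2s)-f(s)=\big(\gamma(q-1)+o(1)\big)w(s).$$
Then $f(s)=\ell+(\gamma+o(1))w(s)$ for some constant $\ell$.

*Proof.* Put $\Delta(s)=f(2s)-f(s)$ and fix $p\in(q,1)$. There is a constant $C$ such that $|\Delta(2^js)|\le Cp^j|w(s)|$ for all large $s$ and all $j\ge0$. Hence
$$\ell=\lim_{n\to\infty} f(2^ns)=f(s)+\sum_{j\ge0}\Delta(2^js)$$
exists. It does not depend on $s$, because $f(2^ns')-f(2^ns)\to0$. By dominated convergence,
$$\frac{\ell-f(s)}{w(s)}\to\sum_{j\ge0}\gamma(q-1)q^j=-\gamma. \qquad ∎$$

### 2.3 Proof of parts (2) and (3)

Let $Y\in2RV(\rho,b,A,c)$. Given a large $s$, condition (7) holds with $t=1/\bar F_Y(s)$. Lemma 2 and (R) give
$$\frac{\bar F_Y(xs)}{\bar F_Y(s)}=x^{-\alpha}\big[1+(c\,h_\rho(x)+o(1))A(s)\big]. \tag{10}$$

Suppose now that $\rho<0$. Taking logarithms in (10) shows that Lemma 3 applies to $f(s)=\log(s^\alpha\bar F_Y(s))$, with $w=A$, $q=2^\rho$ and $\gamma=c/\rho$. Thus
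$$\alpha\log s+\log\bar F_Y(s)=\ell+\big(c/\rho+o(1)\big)A(s). \tag{$*$}$$

Substitute $s=U_Y(t)$, which also satisfies (7). By Lemma 2, $A(s)\sim a(t)$ and $t\bar F_Y(s)=1+o(a(t))$. Therefore
$$\alpha\log U_Y(t)-\log t=\ell+\big(c/\rho+o(1)\big)a(t). \tag{11}$$

*Case (a).* Subtract (11) for $X_1$ from (11) for $S$:
$$\alpha\log(d\,D_{1-1/t})=\text{const}+\frac{c_d}\rho a_d(t)-\frac{c_1}{\rho_1}a_1(t)+o\big(|a_d(t)|+|a_1(t)|\big).$$
By part (1), the constant is $\alpha\log(dK)$. Exponentiating gives (2). Replacing $t$ by $t/x$ and using (R) gives (3) and (4). For (3), note that $\kappa\neq0$ forces $\rho_1=\rho$.

*Case (b).* Put $f(t)=\alpha\log U_{X_1}(t)-\log t$. The hypothesis at $1/x$ and at $1$ gives $f(xt)-f(t)=o(a_d(t))$. Lemma 3, with $w=a_d$ and $\gamma=0$, yields $f(t)=\text{const}+o(a_d(t))$. Subtract this from (11) for $S$ and finish as in case (a).

*Part (3).* Subtract from each limit its value at $x=1$. ∎

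**Remark.** Subtracting (11) for two arbitrary variables gives the theorem in the appendix of [DK], with the same correction. Its tail-equivalence hypothesis holds automatically, by (11). The extrapolation formula [DK, Corollary 3.6] involves only increments, so it follows from part (3) whenever the coefficient is nonzero.

## 3. The aggregation theorem

This section is not needed for Theorem 1. It treats the second principal result of Das and Kratz, [DK, Theorem 4.2].

That theorem assumes $X_1\in2RV(\rho,b,A,c_1)$ and
$$\frac{tP(X/b(t)\notin[0,y])-\nu([0,y]^c)}{a(t)}\to\chi([0,y]^c) \tag{12}$$
locally uniformly on $(0,\infty]^d\setminus\{\infty\}$. Here $\chi$ is a signed measure, and it is assumed that

**(N)** $z\mapsto\chi(z\Gamma)$ is not a constant multiple, possibly zero, of $z^{-\alpha}$.

The theorem asserts that $S$ is second-order regularly varying with the same $\rho$, under either of two further assumptions. We take them in turn.

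### 3.1 The density case

Write $\bar F=\bar F_{X_1}$. Assumption 4.1 of [DK] says that $X$ has a density $p$ such that, for every $y\ne0$,
$$\frac{s^dp(sy)}{\bar F(s)}=\lambda(y)+(\psi(y)+o(1))A(s). \tag{13}$$
The convergence is uniform on the unit sphere, where $\lambda$ and $\psi$ are bounded. The function $\lambda$ is homogeneous of degree $-\alpha-d$, and $\psi$ is integrable away from the origin.

**Theorem 4.** Assume the above, with $\rho\le0$. Put
$$\theta=\nu(\Gamma)^{1/\alpha},\qquad\gamma=\chi(\theta\Gamma),\qquad c_d=c_1+\rho\gamma.$$
Then $c_d\ne0$, and for each $x>0$
$$\frac{tP(S>x\theta b(t))-x^{-\alpha}}{a(t)}\to\chi(x\theta\Gamma)=x^{-\alpha}\big(c_dh_\rho(x)+\gamma\big). \tag{14}$$
Moreover $U_S\sim\theta b$, $S\in2RV(\rho,U_S,A(\cdot/\theta),c_d)$, and
$$\frac{D_{1-x/t}-K}{a(t)}\to\frac{K\gamma}{\alpha}\,x^{-\rho/\alpha}. \tag{15}$$

For $\rho<0$ we have $\gamma=(c_d-c_1)/\rho$, so (15) is the printed rate with the same correction as before.

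*Proof.* Let $\nu_0$ and $\chi_0$ be the measures with densities $\lambda$ and $\psi$, and put $N=\nu_0(\Gamma)$.

*Step 1: shells.* Taking $y=(x,\infty,\dots,\infty)$ in (12) shows that (1) holds for $X_1$ locally uniformly in $x$. Then so does (9), and hence so does (10). Write $y=r\omega$ with $|\omega|=1$. Uniformly in $\omega$, and in $r$ in compact subsets of $(0,\infty)$,
$$\frac{s^dp(sy)}{\bar F(s)}=r^{-d}\,\frac{\bar F(rs)}{\bar F(s)}\big(\lambda(\omega)+O(A(rs))\big)=\lambda(y)+O(A(s)).$$
By bounded convergence, we may integrate (13) over any shell $B=z\Gamma\setminus z'\Gamma$ with $0<z<z'<\infty$:
$$P(X\in sB)=\bar F(s)\big[\nu_0(B)+(\chi_0(B)+o(1))A(s)\big]. \tag{16}$$

*Step 2: summing the shells.* Put $f(s)=P(S>s)-N\bar F(s)$ and $B=\Gamma\setminus2\Gamma$. Since $\nu_0(B)=N(1-2^{-\alpha})$, equations (16) and (10) give
$$f(s)-f(2s)=\big(\chi_0(B)+N2^{-\alpha}c_1h_\rho(2)+o(1)\big)\bar F(s)A(s).$$
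Apply Lemma 3 with $w=\bar FA$ and $q=2^{\rho-\alpha}<1$. Since $f\to0$, the constant $\ell$ is zero, so $f/(\bar FA)$ converges. Since $S\ge X_1$, we have $N>0$. Thus, for some constant $m$,
$$P(S>s)=N\bar F(s)\big[1+(m+o(1))A(s)\big].$$
Putting $s=zb(t)$ gives, locally uniformly in $z>0$,
$$tP(S>zb(t))=Nz^{-\alpha}\big[1+(g(z)+o(1))a(t)\big],\qquad g(z)=c_1h_\rho(z)+mz^\rho. \tag{17}$$

*Step 3: the constants.* Compare (17) with (16) at $s=b(t)$, using $t\bar F(b(t))=1+o(a(t))$. This gives
$$\chi_0(z\Gamma\setminus z'\Gamma)=Nz^{-\alpha}g(z)-N(z')^{-\alpha}g(z').$$
Letting $z'\to\infty$ gives $\chi_0(z\Gamma)=Nz^{-\alpha}g(z)$.

The argument so far also applies with $\max_i X_i/y_i$ in place of $S$ and $[0,y]^c$ in place of $\Gamma$, for $y\in(0,\infty)^d$. Comparing the result with (12) shows that $\nu_0=\nu$ and $\chi_0=\chi$.

Hence $N=\theta^\alpha$ and $g(\theta)=\gamma$. From the formula for $g$,
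$$g(\theta x)=g(\theta)+\big(c_1+\rho g(\theta)\big)h_\rho(x)=\gamma+c_dh_\rho(x).$$
This proves (14), and (N) gives $c_d\ne0$. Now apply Lemma 2 to (14), with normalising function $\theta b$ and auxiliary function $A(\cdot/\theta)$. It gives $U_S\sim\theta b$ and $S\in2RV(\rho,U_S,A(\cdot/\theta),c_d)$.

*Step 4: the rate.* Put $z=U_S(t)/b(t)$ in (17). Then $z\to\theta$, and the left side is $1+o(a(t))$ by Lemma 2. Hence
$$U_S(t)/b(t)=\theta\big[1+(\gamma/\alpha+o(1))a(t)\big].$$
In the same way, (1) gives $U_{X_1}(t)/b(t)=1+o(a(t))$. Divide, note that $K=\theta/d$, and replace $t$ by $t/x$. ∎

### 3.2 The asymptotically independent case is false

Assumption 4.2 of [DK] requires that $\rho<0$ and that $\nu([0,y]^c)$ be a multiple of $\sum_i y_i^{-\alpha}$. It also concerns the signed measures
$$\mu_t(x,\infty]=\frac{t\bar F(xb(t))-x^{-\alpha}}{a(t)}.$$
Their positive and negative parts must converge vaguely on $(0,\infty]$ to those of a limit measure.

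**Proposition 5.** Let $X_1,X_2$ be independent, with $\bar F(s)=\frac12(s^{-3}+s^{-5})$ for $s\ge1$. Then (12), (N) and Assumption 4.2 hold with $\alpha=3$ and $\rho=-2$. However, $S$ is not second-order regularly varying with these indices.

*Proof.* Take $b=U_{X_1}$ and $A(s)=1/(1+s^2)$. For $x\ge1/b(t)$ we have exactly
$$t\bar F(xb(t))=x^{-3}+(x^{-5}-x^{-3})\,a(t).$$
So $X_1\in2RV(-2,b,A,-2)$. On $(1/b(t),\infty]$, the measure $\mu_t$ coincides with one fixed signed measure, so its positive and negative parts converge.

By independence, the term $tP(X_1>y_1b(t),X_2>y_2b(t))$ is $O(1/t)$, locally uniformly. This is $o(a(t))$, because $a(t)$ has order $t^{-2/3}$. Thus (12) holds with $\nu([0,y]^c)=y_1^{-3}+y_2^{-3}$ and with $\chi$ carried by the axes. Since $\chi(z\Gamma)=2(z^{-5}-z^{-3})$, condition (N) holds. Also $\nu(\Gamma)=2$, so $s^3P(S>s)\to1$.

If $S$ were second-order regularly varying with $\rho=-2$, for any auxiliary function, then $(*)$ would give $s^3P(S>s)=1+o(1/s)$. But $S\ge1+\max(X_1,X_2)$, so
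$$P(S>s)\ge2\bar F(s-1)-\bar F(s-1)^2=s^{-3}\big(1+3/s+O(s^{-2})\big).$$
This is a contradiction. ∎

The term of relative order $1/s$ in the tail of an independent sum is well known; see [DLS], and also [DK, Example 5.4]. Proposition 5 shows that it can dominate even when all the hypotheses of the aggregation theorem hold. The related warning that rates on rectangles do not determine the rate for a sum appears in [CG, §4.2].
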